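\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\BC}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}

\title[Frobenius-Schur indicators and the twist]{Frobenius-Schur Indicators and the Diagonal Blocks of the Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ng and Schauenburg that expresses
the higher Frobenius-Schur indicators of a spherical fusion category through
the twist of its center. The central object induced from $V$ is the sum of
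the objects $X\ot V\ot X^*$ with $X$ simple, and we show that each summand
contributes $d(X)^2\nu_n(V)$ to the trace of the $n$-th power of the twist.
The argument uses only partial traces and dual bases. It needs neither the
tube algebra nor the semisimplicity of the center, and it applies to pivotal
fusion categories over any field.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the relation, found by Ng and Schauenburg
\cite{NS07}, between the higher Frobenius-Schur indicators of a fusion
category and the twist of its center.

The indicators of group representations were carried over to semisimple Hopf
algebras by Linchenko and Montgomery \cite{LM}. Kashina, Sommerh\"auser and Zhu
\cite{KSZ} showed that they can be read off from the action of the Drinfeld
element on modules induced to the double. In a pivotal category $\CC$, the
indicator $\nu_n(V)$ is defined in \cite{NS05} as the trace of a rotation
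operator on $\CC(I,V^{\ot n})$. The main theorem of \cite{NS07}, Theorem 4.1
there, states that
\begin{equation}\label{eq:main}
 \nu_n(V)=\frac{1}{\dim\CC}\,\ptr\bigl(\theta_{K(V)}^n\bigr)
\end{equation}
for every object $V$ of a spherical fusion category $\CC$ over $\BC$ and every
$n\ge1$. Here $K$ is the adjoint of the forgetful functor $Z(\CC)\to\CC$, and
$\theta$ is the twist of the center $Z(\CC)$. The results of \cite{NS07} on
exponents, including Cauchy's theorem for quasi-Hopf algebras, rest on this
formula.

The original proof takes place in Ocneanu's tube algebra. It relies on
M\"uger's theorems \cite{Mu} that the center is semisimple, that its simple
objects give a complete family of central idempotents of the tube algebra, and
that these idempotents diagonalize a certain element $t$, with the inverse
twists as eigenvalues. A final complex conjugation uses that dimensions are
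real and twists are roots of unity. In \cite{NS10} the same authors obtain a
more general formula from the $\mathrm{SL}_2(\mathbb Z)$-equivariance of
generalized indicators, extending work of Sommerh\"auser and Zhu \cite{SZ}; this
involves the modular data of $Z(\CC)$. Farnsteiner and Schweigert \cite{FS}
interpret the equivariance by state sums on solid tori. Liu, Ming, Wang and Wu
\cite[Theorem 5.14]{LMWW} give a topological proof of it, which is short once
their invariant of $3$-alterfolds has been constructed and related to the
center. For $n=1$ there is also a proof of \eqref{eq:main} by Ostrik
\cite[Section 2.2]{Os}, based on \'etale algebras.

Our proof requires no structure theory of the center. The trace in
\eqref{eq:main} can be computed in $\CC$, where $K(V)$ is the sum of the objects
$X\ot V\ot X^*$ with $X$ simple. The twist does not preserve these summands,
but for a trace only the diagonal blocks matter, and each of them has trace
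$d(X)^2\nu_n(V)$. The guiding example is the category of vector spaces graded
by a finite group $G$. If $V$ is simple of degree $g$, the summands are indexed
by $x\in G$, and the twist moves the summand $xg$ to the summand $x$. Hence all
diagonal entries of $\theta^n$ are $1$ if $g^n=1$, and all are $0$ otherwise.

After fixing conventions in section \ref{sec:prelim}, we construct $K(V)$ in
section \ref{sec:adjoint}. This construction is known from Day and Street
\cite{DS}, Brugui\`eres and Virelizier \cite{BV}, and Kirillov and Balsam
\cite{KB}, and we include it only to keep the proof self-contained.

The proof proper consists of the two lemmas of section \ref{sec:twist}. The
first describes $\theta^n_{K(V)}$, and is a counterpart of the formula for $t^n$
in \cite[Lemma 3.1]{NS07}. The second evaluates the diagonal blocks. Its case
$X=I$ corresponds to \cite[Lemma 3.2]{NS07}, and the appearance of $d(X)^2$ on
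closing up a pair of dual bases is familiar from state sums (cf.\
\cite[Section 2]{FS}). What appears to be new is to evaluate every block and
add the results, which replaces the decomposition of $K(V)$ into simple central
objects. Neither sphericity nor any property of the base field is used. In
section \ref{sec:cor} we recall how the description of the Frobenius-Schur
exponent and the indicator formula for modular categories follow.

\section{Preliminaries}\label{sec:prelim}

Let $\CC$ be a pivotal fusion category over a field $k$. Thus $\CC$ is a
semisimple $k$-linear pivotal category with finitely many simple objects $X_i$,
$i\in\Gamma$, up to isomorphism, the unit object $I$ is one of them, and
$\CC(X_i,X_i)=k$. Every pivotal category is pivotally equivalent to a strict
one, and such equivalences preserve indicators
\cite[Theorem 2.2 and Corollary 4.4]{NS05}, as well as pivotal traces and the
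center with its twist. We therefore take $\CC$ to be strict pivotal, so that
$X^{**}=X$ and $(X\ot Y)^*=Y^*\ot X^*$.

We write $XY$ for the tensor product of two objects, $V^n$ for $V^{\ot n}$, and
often $X$ for $\id_X$. Juxtaposition of morphisms means composition. The
duality morphisms are $\ev_X\colon X^*X\to I$ and $\db_X\colon I\to XX^*$.

For $f\colon XA\to XB$ and $g\colon AX\to BX$, closing the strand $X$ on the left
or on the right gives the \emph{partial traces}
\begin{align*}
 L_X(f)&=(\ev_X\ot B)(X^*\ot f)(\db_{X^*}\ot A)\colon A\to B,\\
 R_X(g)&=(B\ot\ev_{X^*})(g\ot X^*)(A\ot\db_X)\colon A\to B.
\end{align*}
They obey the following standard rules, which are immediate from the
interchange law and the duality axioms.
\begin{itemize}
\item[(T1)] $L_X$ and $R_X$ are natural in $A$ and $B$. Moreover
$L_X(f\ot h)=L_X(f)\ot h$ and $R_X(h\ot g)=h\ot R_X(g)$, and $L_XR_Y=R_YL_X$ on
morphisms $XAY\to XBY$.
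\item[(T2)] $L_{XY}=L_YL_X$ and $R_{XY}=R_XR_Y$, while $L_I$ and $R_I$ are
identities.
\item[(T3)] $R_X\bigl((B\ot h)g\bigr)=R_Y\bigl(g(A\ot h)\bigr)$ for
$g\colon AX\to BY$ and $h\colon Y\to X$, and symmetrically for $L$.
\end{itemize}
The left pivotal trace of $f\colon X\to X$ is the scalar $\ptr^\ell(f)=L_X(f)$,
and
\[
 d_\ell(X)=\ptr^\ell(\id_X),\qquad
 \dim\CC=\sum_{i\in\Gamma}d_\ell(X_i)\,d_\ell(X_i^*).
\]
When $\CC$ is spherical we omit the letter $\ell$. The $n$-th
\emph{Frobenius-Schur indicator} \cite[Section 3]{NS05} is the ordinary trace
$\nu_n(V)=\Tr(E)$ of the rotation
\begin{equation}\label{eq:E}
 E\colon\CC(I,V^n)\to\CC(I,V^n),\qquad E(h)=L_V(h\ot V),
\end{equation}
where $h\ot V$ is regarded as a morphism $V\to V^nV=VV^n$.

By semisimplicity, each object $Y$ has \emph{dual bases}
$p_{i\alpha}\in\CC(X_i,Y)$ and $q_{i\alpha}\in\CC(Y,X_i)$, with
$q_{i\alpha}p_{i\beta}=\delta_{\alpha\beta}\id_{X_i}$ and
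$\sum_{i,\alpha}p_{i\alpha}q_{i\alpha}=\id_Y$. For a linear operator $T$ on
$\CC(X_i,Y)$ we then have
\begin{equation}\label{eq:Tr}
 \sum_\alpha q_{i\alpha}\,T(p_{i\alpha})=\Tr(T)\id_{X_i}.
\end{equation}
Also, if $F$ and $G$ are linear endofunctors of $\CC$, any family of morphisms
$a_i\colon F(X_i)\to G(X_i)$ extends to a unique natural transformation, namely
\begin{equation}\label{eq:nat}
 a_Y=\sum_{i,\alpha}G(p_{i\alpha})\,a_i\,F(q_{i\alpha}).
\end{equation}

An object of the (left) center $Z(\CC)$ is an object $Z$ of $\CC$ with a
\emph{half-braiding}, that is, a natural isomorphism $e_Z(Y)\colon ZY\to YZ$ with
\begin{equation}\label{eq:half}
 e_Z(I)=\id_Z,\qquad e_Z(YX)=(Y\ot e_Z(X))(e_Z(Y)\ot X).
\end{equation}
Its morphisms are those of $\CC$ that commute with the half-braidings. The
center is braided by $e_Z(Z')$ and inherits its pivotal structure $j$ from $\CC$,
so pivotal traces in $Z(\CC)$ are computed in $\CC$. Its \emph{twist} is the
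natural automorphism $\theta=u^{-1}j$ of the identity functor, where $u$ is the
Drinfeld isomorphism. In the strict case this is the usual curl (see
\cite[Section 1.1]{NS10}):
\begin{equation}\label{eq:curl}
 \theta_Z=R_Z\bigl(e_Z(Z)\bigr).
\end{equation}

\section{The Adjoint of the Forgetful Functor}\label{sec:adjoint}

In this section we recall the right adjoint of the forgetful functor
$Z(\CC)\to\CC$, in a form suited to partial traces. Fix $V\in\CC$ and put
\[
 K=\bigoplus_{i\in\Gamma}X_iVX_i^*,
\]
with injections $\iota_i$ and projections $\pi_i$. Let $\rho_Y\colon KY\to YV$ be
the natural transformation whose components at the simple objects are
\begin{equation}\label{eq:rho}
 \rho_{X_i}=(X_iV\ot\ev_{X_i})(\pi_i\ot X_i),
\end{equation}
and put $\eps=\rho_I\colon K\to V$. The transformation $\rho$ has the following
universal property.
\begin{itemize}
\item[(U)] The formula $\hat f_X=(B\ot\rho_X)(f\ot X)$ defines a bijection
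between morphisms $f\colon A\to BK$ and families $\hat f_X\colon AX\to BXV$ natural
in $X$.
\end{itemize}
Indeed, $f$ amounts to a family of morphisms $A\to BX_iVX_i^*$. By duality this
is a family $AX_i\to BX_iV$, and by \eqref{eq:nat} the latter is a natural
transformation.

In particular, there is a unique morphism $e(Y)\colon KY\to YK$ such that
\begin{equation}\label{eq:e}
 (Y\ot\rho_X)(e(Y)\ot X)=\rho_{YX}\qquad\text{for all }X\in\CC.
\end{equation}
For $X=I$ this reads $\rho_Y=(Y\ot\eps)e(Y)$.

\begin{lem}\label{l:adjoint}
The pair $K(V)=(K,e)$ is an object of $Z(\CC)$, and $f\mapsto\eps f$ is a
bijection $Z(\CC)(Z,K(V))\to\CC(Z,V)$ for every $Z\in Z(\CC)$. Hence
$V\mapsto K(V)$ is right adjoint to the forgetful functor.
\end{lem}

\begin{proof}
By (U), the naturality of $e$ follows from that of $\rho$, and $e(I)=\id_K$. The
morphisms $e(YY')$ and $(Y\ot e(Y'))(e(Y)\ot Y')$ agree, as both correspond to
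the family $\rho_{YY'X}$. These properties make $e(Y)$ invertible, with inverse
\[
 (\ev_{Y^*}\ot KY)(Y\ot e(Y^*)\ot Y)(YK\ot\db_{Y^*}):
\]
the two composites contain $e(YY^*)$ and $e(Y^*Y)$, and naturality with respect
to $\ev_{Y^*}$ and $\db_{Y^*}$ reduces them to a duality axiom.

By (U) again, a morphism $f\colon Z\to K$ satisfies
$e(Y)(f\ot Y)=(Y\ot f)e_Z(Y)$ for all $Y$ if and only if
\[
 \hat f_{YX}=(Y\ot\hat f_X)(e_Z(Y)\ot X)\qquad\text{for all }X,Y.
\]
Taking $X=I$ shows that then $\hat f_Y=(Y\ot g)e_Z(Y)$ with $g=\hat f_I=\eps f$.
Conversely, for any $g\colon Z\to V$ this formula defines a natural family, which
satisfies the displayed condition by \eqref{eq:half}.
\end{proof}

\section{Indicators and the Diagonal Blocks of the Twist}\label{sec:twist}

We keep the notation of section \ref{sec:adjoint} and abbreviate
$\theta=\theta_{K(V)}$. We first show that composing $\rho_Y$ with the twist
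replaces $Y$ by $YV$ and closes up the additional strand.

\begin{lem}\label{l:twist}
For all $Y\in\CC$ and $n\ge1$,
\[
 \rho_Y(\theta^n\ot Y)=R_{V^n}(\rho_{YV^n}),
\]
where the target $YV^nV$ of $\rho_{YV^n}$ is read as $YVV^n$.
\end{lem}

\begin{proof}
By \eqref{eq:curl}, the naturality of $e$, and (T3),
\[
 \eps\theta=R_K\bigl((\eps\ot K)e(K)\bigr)=R_K\bigl(e(V)(K\ot\eps)\bigr)
 =R_V\bigl((V\ot\eps)e(V)\bigr)=R_V(\rho_V).
\]
Since $\theta$ commutes with the half-braiding, (T1) and \eqref{eq:e} give
\[
 \rho_Y(\theta\ot Y)=(Y\ot\eps\theta)e(Y)
 =R_V\bigl((Y\ot\rho_V)(e(Y)\ot V)\bigr)=R_V(\rho_{YV}).
\]
This is the case $n=1$. If the claim holds for $n$, then the case $n=1$ for the
object $YV^n$ yields
\[
 \rho_Y(\theta^{n+1}\ot Y)=R_{V^n}\bigl(\rho_{YV^n}(\theta\ot YV^n)\bigr)
 =R_{V^n}R_V(\rho_{YV^{n+1}}),
\]
and (T2) completes the induction.
\end{proof}

The diagonal block $\pi_i\theta^n\iota_i$ is an endomorphism of $X_iVX_i^*$. We
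compute its trace by closing the strands from left to right.

\begin{lem}\label{l:block}
For all $i\in\Gamma$ and $n\ge1$,
\[
 \ptr^\ell(\pi_i\theta^n\iota_i)=d_\ell(X_i)\,d_\ell(X_i^*)\,\nu_n(V).
\]
\end{lem}

\begin{proof}
Write $X=X_i$, $W=V^n$ and $b=\pi_i\theta^n\iota_i$. Choose dual bases
$p_\alpha\in\CC(X,XW)$ and $q_\alpha\in\CC(XW,X)$, and put
$\phi_\alpha=\ev_X(X^*\ot q_\alpha)\colon X^*XW\to I$. By \eqref{eq:nat} and
\eqref{eq:rho} we have
$\rho_{XW}(\iota_i\ot XW)=\sum_\alpha p_\alpha\ot V\ot\phi_\alpha$, so Lemma
\ref{l:twist} gives
\begin{equation}\label{eq:block}
 (XV\ot\ev_X)(b\ot X)=\rho_X(\theta^n\iota_i\ot X)
 =\sum_\alpha R_W(p_\alpha\ot V\ot\phi_\alpha).
\end{equation}
Consider the linear maps
\[
 L_X\colon\CC(X,XW)\to\CC(I,W),\qquad J\colon\CC(I,W)\to\CC(X,XW),
\]
where $J(h)=X\ot h$. Then $L_XJ=d_\ell(X)\id$ by (T1). By (T2) and \eqref{eq:E},
\[
 h_\alpha:=L_{XV}(p_\alpha\ot V)=L_V\bigl(L_X(p_\alpha)\ot V\bigr)=EL_X(p_\alpha).
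\]
Applying $L_{XV}$ to \eqref{eq:block}, we obtain
\begin{align*}
 \ev_X\bigl(L_{XV}(b)\ot X\bigr)
 &=\sum_\alpha R_W(h_\alpha\phi_\alpha)&&\text{by (T1)}\\
 &=\sum_\alpha\phi_\alpha(X^*X\ot h_\alpha)&&\text{by (T3)}\\
 &=\ev_X\Bigl(X^*\ot\sum_\alpha q_\alpha\,JEL_X(p_\alpha)\Bigr)\\
 &=\Tr(JEL_X)\,\ev_X&&\text{by \eqref{eq:Tr}.}
\end{align*}
Now $\Tr(JEL_X)=\Tr(EL_XJ)=d_\ell(X)\nu_n(V)$. By duality it follows that
$L_{XV}(b)=d_\ell(X)\nu_n(V)\id_{X^*}$, and applying $L_{X^*}$ proves the lemma.
\end{proof}

\begin{thm}\label{t:main}
Let $\CC$ be a pivotal fusion category over a field $k$, let $K$ be a right
adjoint of the forgetful functor $Z(\CC)\to\CC$, and let $\theta=u^{-1}j$ be the
twist of $Z(\CC)$. Then
\[
 \ptr^\ell\bigl(\theta^n_{K(V)}\bigr)=\dim(\CC)\,\nu_n(V)
\]
for all $V\in\CC$ and $n\ge1$. In particular, \eqref{eq:main} holds for every
spherical fusion category over $\BC$.
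\end{thm}

\begin{proof}
Right adjoints are unique up to isomorphism, so we may use the object $K(V)$ of
Lemma \ref{l:adjoint}. Since $\sum_i\iota_i\pi_i=\id$, rule (T3) and Lemma
\ref{l:block} give
\[
 \ptr^\ell\bigl(\theta_{K(V)}^n\bigr)
 =\sum_{i\in\Gamma}\ptr^\ell\bigl(\pi_i\theta_{K(V)}^n\iota_i\bigr)
 =\sum_{i\in\Gamma}d_\ell(X_i)d_\ell(X_i^*)\,\nu_n(V)=\dim(\CC)\,\nu_n(V).
\]
The two-sided adjoint used in \cite{NS07} is in particular a right adjoint, and
over $\BC$ we may divide by $\dim\CC$, which is nonzero by
\cite[Theorem 2.3]{ENO}.
\end{proof}

\begin{rem}
In positive characteristic $\dim\CC$ may vanish. Lemma \ref{l:block} still
recovers $\nu_n(V)$ in that case, as the trace of the block with $X_i=I$. The
extension to pivotal categories has content over $\BC$ as well: a recent
preprint of Lin, Wang and Zheng \cite[Corollary 3.2]{LWZ} exhibits a pivotal
fusion category that admits no spherical structure.
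\end{rem}

\section{The Frobenius-Schur Exponent and Modular Categories}\label{sec:cor}

We finish by recalling how Theorems 5.5 and 7.5 of \cite{NS07} follow from
Theorem \ref{t:main}. The deductions are those of \cite{NS07} and \cite{NS10},
respectively. Only at this point does the structure of the center enter.

Let $\CC$ be a spherical fusion category over $\BC$. Then $Z(\CC)$ is a modular
category \cite[Theorem 1.2]{Mu}. On each of its simple objects $Z$ the twist is
a root of unity $\omega_Z$ \cite{Va,BK}, and $d(Z)$ is real and nonzero
\cite[Theorem 2.3 and Corollary 2.10]{ENO}. By adjunction, $Z$ occurs in $K(V)$
with multiplicity $N_Z^V=\dim\CC(Z,V)$. Theorem \ref{t:main} and the equality
$d(K(V))=\dim(\CC)d(V)$, which is clear from section \ref{sec:adjoint}, become
\begin{equation}\label{eq:sum}
 \nu_n(V)=\frac1{\dim\CC}\sum_Z N_Z^Vd(Z)\,\omega_Z^n,\qquad
 d(V)=\frac1{\dim\CC}\sum_Z N_Z^Vd(Z),
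\end{equation}
where $Z$ runs over the simple objects of $Z(\CC)$ up to isomorphism.

\begin{cor}
Let $\CC$ be a spherical fusion category over $\BC$. Then $\nu_n(V)=d(V)$ for all
$V\in\CC$ if and only if $\theta^n=\id$ on $Z(\CC)$. Thus the least such $n$, the
Frobenius-Schur exponent of $\CC$, is the order of $\theta$.
\end{cor}

\begin{proof}
If $\theta^n=\id$, the two sums in \eqref{eq:sum} coincide. Conversely, suppose
that they coincide for every $V=X_i$. Multiplying their difference by $d(X_i)$
and summing over $i$ gives $\sum_Z d(Z)^2(1-\omega_Z^n)=0$. As $d(Z)^2>0$ and
$|\omega_Z|=1$, taking real parts shows that $\omega_Z^n=1$ for all $Z$.
\end{proof}

The next formula reduces to that of Bantay \cite{Ba} when $n=2$.

\begin{cor}
Let $\CC$ be a modular category over $\BC$ whose twist is the scalar $\omega_i$
on $X_i$, and put $N_{il}^m=\dim\CC(X_iX_l,X_m)$. Then
\[
 \nu_n(X_m)=\frac1{\dim\CC}\sum_{i,l\in\Gamma}N_{il}^m\,d(X_i)d(X_l)
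 \Bigl(\frac{\omega_i}{\omega_l}\Bigr)^n.
\]
\end{cor}

\begin{proof}
By \cite[Theorem 7.10]{Mu}, the simple objects of $Z(\CC)$ are, without
repetition, the products $X_iX_l$, where $X_i$ is made central by the braiding
of $\CC$ and $X_l$ by the inverse braiding. The twist of such an object is
$\omega_i/\omega_l$, so the claim is the first formula of \eqref{eq:sum}.
\end{proof}

\begin{thebibliography}{LMWW}

\bibitem[BK]{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor
categories and modular functors}, University Lecture Series 21, Amer. Math.
Soc., 2001.

\bibitem[Ba]{Ba} P. Bantay, \emph{The Frobenius-Schur indicator in conformal
field theory}, Phys. Lett. B \textbf{394} (1997), 87--88.

\bibitem[BV]{BV} A. Brugui\`eres and A. Virelizier, \emph{On the center of fusion
categories}, Pacific J. Math. \textbf{264} (2013), 1--30.

\bibitem[DS]{DS} B. Day and R. Street, \emph{Centres of monoidal categories of
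functors}, Contemp. Math. \textbf{431} (2007), 187--202.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion
categories}, Ann. of Math. (2) \textbf{162} (2005), 581--642.

\bibitem[FS]{FS} J. Farnsteiner and C. Schweigert, \emph{Frobenius-Schur
indicators and the mapping class group of the torus}, arXiv:2104.12742.

\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher
Frobenius-Schur indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006), no.~855.

\bibitem[KB]{KB} A. Kirillov, Jr. and B. Balsam, \emph{Turaev-Viro invariants as
an extended TQFT}, arXiv:1004.1533.

\bibitem[LWZ]{LWZ} H. Lin, Y. Wang and H. Zheng, \emph{Pivotal and spherical
structures on fusion categories}, arXiv:2612.20813.

\bibitem[LM]{LM} V. Linchenko and S. Montgomery, \emph{A Frobenius-Schur theorem
for Hopf algebras}, Algebr. Represent. Theory \textbf{3} (2000), 347--355.

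\bibitem[LMWW]{LMWW} Z. Liu, S. Ming, Y. Wang and J. Wu, \emph{3-Alterfolds and
quantum invariants}, arXiv:2307.12284.

\bibitem[M\"u]{Mu} M. M\"uger, \emph{From subfactors to categories and topology
II. The quantum double of tensor categories and subfactors}, J. Pure Appl.
Algebra \textbf{180} (2003), 159--219.

\bibitem[NS1]{NS05} S.-H. Ng and P. Schauenburg, \emph{Higher Frobenius-Schur
indicators for pivotal categories}, Contemp. Math. \textbf{441} (2007), 63--90;
arXiv:math/0503167.

\bibitem[NS2]{NS07} S.-H. Ng and P. Schauenburg, \emph{Frobenius-Schur indicators
and exponents of spherical categories}, Adv. Math. \textbf{211} (2007), 34--71;
arXiv:math/0601012.

\bibitem[NS3]{NS10} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and
generalized Frobenius-Schur indicators}, Comm. Math. Phys. \textbf{300} (2010),
1--46; arXiv:0806.2493.

\bibitem[Os]{Os} V. Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc.
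Math. J. \textbf{15} (2015), 373--396.

\bibitem[SZ]{SZ} Y. Sommerh\"auser and Y. Zhu, \emph{Hopf algebras and congruence
subgroups}, Mem. Amer. Math. Soc. \textbf{219} (2012), no.~1028.

\bibitem[Va]{Va} C. Vafa, \emph{Toward classification of conformal theories},
Phys. Lett. B \textbf{206} (1988), 421--426.

\end{thebibliography}

\end{document}
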